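# Monotone Min-Plus Product with a Lazy Heap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Gu, Polak, Vassilevska Williams and Xu on monotone min-plus product, in its full deterministic, rectangular, total-range form. The algorithm is one sweep over the columns with lazily updated heaps. Its analysis is one chain of inequalities and one count. It uses no rounding, approximate product, sampling, hashing or derandomization.

## 1. Introduction

The min-plus product of matrices $A$ and $B$ is $(A\star B)_{ij}=\min_k (A_{ik}+B_{kj})$. We follow the conventions of [GPVX21]. Entries are $\mathrm{polylog}(n)$-bit integers or $\infty$, and $\tilde O$ hides factors $n^{o(1)}$.

A matrix $B$ is *monotone* if its rows are non-decreasing. Let $r_k$ be the largest finite entry of row $k$ minus $B_{k1}$, with $r_k=0$ if the row has no finite entry. The *total range* of $B$ is $R=\sum_k(r_k+1)$.

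Let $g(1,\beta,1,\theta)$ be the exponent of deterministically computing $X\star Y$, where $X$ is $n\times n^\beta$ with entries in $\{-n^\theta,\dots,n^\theta\}\cup\{\infty\}$ and $Y$ is an arbitrary $n^\beta\times n$ matrix.

**Theorem 1** (main theorem of [GPVX21], Section 3). *Let $A$ be an arbitrary $n\times n^\beta$ matrix, and let $B$ be a monotone $n^\beta\times n$ matrix of total range $O(n^{\beta+\eta})$. For every $\theta\in[0,\eta]$, the product $A\star B$ can be computed deterministically in time*
$$\tilde O\Big(n^{\max\{1+\beta+\eta-\theta,\ \frac12(2+\beta+g(1,\beta,1,\theta))\}}\Big).$$

**Corollary 2** ([GPVX21, Theorem 1]). *If $A$ and $B$ are $n\times n$, and $B$ is monotone with non-negative entries bounded by $O(n)$, then $A\star B$ can be computed deterministically in time $\tilde O(n^{(12+\omega)/5})$. With rectangular matrix multiplication the time is $O(n^{2.8653})$.*

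### Previous work

Building on Bringmann, Grandoni, Saha and Vassilevska Williams [BGSV19], Vassilevska Williams and Xu [VX20] obtained the exponent $(15+\omega)/6$ in the square case.

The proof of Theorem 1 in [GPVX21] has four parts:

1. Round the matrices and compute an approximate product.
2. Sample columns to cover most triples $(i,k,j)$ whose sum is close to the approximation.
3. Enumerate the remaining triples, using lemmas that relate three notions of "relevant" triple.
4. Derandomize the sampling with order-statistic trees.

Later work improved the exponent. Chi, Duan, Xie and Zhang [CDXZ22] gave a basic randomized algorithm with exponent $2+\omega/3$. It computes a rounded product, multiplies bivariate polynomial matrices with exponents reduced modulo a random prime, and then lists and subtracts the false positives. Their multi-level refinement has exponent $(3+\omega)/2$, and Dürr [Dür23] extended it to rectangular matrices. Jin, Park, Saha and Xu [JPSX26] made these faster algorithms deterministic. To our knowledge, $(3+\omega)/2$ is the best exponent known.

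These later algorithms rely on cancellation in a ring. Their bounds are therefore in terms of $\omega$, whereas Theorem 1 is a reduction to any algorithm for the problem defining $g$.

### What is new

The contribution is a simpler proof, not a new running time.

The proofs in [GPVX21, CDXZ22, JPSX26] all use a product of rounded matrices to find out which sums are nearly minimal. For Theorem 1 this is unnecessary. Keep the sums in a heap and update a key only when it reaches the top. Then:

> An update either raises the key a lot, and the total range pays for it, or it raises the key a little, and the sum is automatically nearly minimal.

So the updates that the range cannot pay for already form an instance with small entries. Nothing has to be approximated beforehand, searched for, or enumerated afterwards. This observation replaces the four-part structure above by a single loop.

Section 2 is the complete proof of Theorem 1, and its only tool is a binary heap. Section 3 derives the explicit exponents. It includes a proof of the bound on $g$ that [GPVX21] imports.

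Three ingredients are borrowed. Lazy updating of monotone keys is familiar from Minoux's accelerated greedy algorithm [Min78]. Normalizing by one column of $B$ comes from [BGSV19, VX20]. Using a column only when it disposes of many pairs appears in the derandomization in [GPVX21].

An independent appendix shows that laziness also shortens the proof of the $(3+\omega)/2$ bound.

## 2. Proof of Theorem 1

Let $A$ be $n\times d$, let $B$ be $d\times n$ and monotone with total range $R$, and let $W\ge1$ be an integer. A *small product* is a product $X\star Y$ of the same dimensions in which $X$ has entries in $\{0,\dots,W,\infty\}$ and $Y$ is arbitrary. Suppose a small product takes time $T$, where $T\ge n^2+nd$ accounts for input and output. We compute $A\star B$ in time
$$\tilde O\big(nR/W+n\sqrt{dT}\big).\tag{1}$$
Theorem 1 is the case $d=n^\beta$, $R=O(n^{\beta+\eta})$, $W=\lfloor n^\theta\rfloor$, $T=\tilde O(n^{g(1,\beta,1,\theta)})$.

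**Algorithm.** Put $L=\lceil\sqrt{dT}\rceil$. For a set $S$ of pairs $(i,k)$, let $A_S$ be $A$ with every entry outside $S$ replaced by $\infty$.

```
 1  C ← the n × n matrix with all entries ∞
 2  for each i:  H[i] ← min-heap of all k, with key(i,k) = A[i,k] + B[k,1]
 3  for j = 1, ..., n:
 4      S ← ∅
 5      for i = 1, ..., n:
 6          while H[i] is nonempty and its top k has key(i,k) < A[i,k] + B[k,j]:
 7              if A[i,k] + B[k,j] ≤ key(i,k) + W:  add (i,k) to S
 8              key(i,k) ← A[i,k] + B[k,j]                       (an update)
 9          c[i] ← smallest key in H[i], or ∞ if H[i] is empty
10          C[i,j] ← min(C[i,j], c[i])
11      if |S| ≥ L:                                              (an eviction)
12          C ← entrywise minimum of C and A_S ⋆ B
13          for each (i,k) in S:  delete k from H[i]
14  return C
```

**Correctness.** Since $B$ is monotone, every key during iteration $j$ satisfies $\mathrm{key}(i,k)\le A_{ik}+B_{kj}$. When the while loop stops, equality holds for the top element, if there is one. Hence
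$$c_i=\min_{k\in H_i}(A_{ik}+B_{kj}).$$
Every $k\notin H_i$ was evicted earlier, and line 12 then accounted for the pair $(i,k)$ in all columns. So every sum $A_{ik}+B_{kj}$ is accounted for in $C_{ij}$. Every finite value written to $C_{ij}$ is such a sum, so the output is $A\star B$.

**An eviction is one small product.** Let $(i,k)\in S$, and let $\kappa$ be its key just before its update. By line 6, $\kappa$ is finite and was the smallest key in $H_i$. Keys only increase, so
$$\kappa\ \le\ c_i\ \le\ A_{ik}+B_{kj}\ \le\ \kappa+W.\tag{2}$$
Define
$$X_{ik}=\begin{cases}A_{ik}+B_{kj}-c_i&\text{if }(i,k)\in S,\\ \infty&\text{otherwise,}\end{cases}\qquad\qquad Y_{k\ell}=B_{k\ell}-B_{kj}.$$
If $B_{kj}=\infty$, then $k$ occurs in no pair of $S$, and we fill row $k$ of $Y$ with $\infty$.

By (2), the finite entries of $X$ lie in $\{0,\dots,W\}$. For $(i,k)\in S$ and every $\ell$ we have $A_{ik}+B_{k\ell}=c_i+X_{ik}+Y_{k\ell}$. Therefore $(A_S\star B)_{i\ell}=c_i+(X\star Y)_{i\ell}$, and an eviction costs $\tilde O(T)$.

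**Running time.** Each eviction deletes at least $L$ of the $nd$ pairs, so there are at most $nd/L$ evictions.

Each update costs $\tilde O(1)$. A pair is updated at most once per column, so $|S|$ is the number of updates in that column that raise a key by at most $W$. Every update is of one of three kinds.

- *It raises the key by more than $W$.* This happens to $(i,k)$ at most $r_k/W+1$ times, where the $+1$ allows for a jump to $\infty$. The total is at most $nR/W+nd$.
- *It raises the key by at most $W$, in a column without an eviction.* There are fewer than $L$ of these per column, so at most $nL$ in total.
- *It raises the key by at most $W$, in a column with an eviction.* The pair is then deleted, so there are at most $nd$ of these.

The total time is $\tilde O(n^2+nd+nR/W+nL+ndT/L)$. Since $L=\lceil\sqrt{dT}\rceil\ge\max(n,d)$, this is (1). ∎

## 3. The explicit exponents

Let $\mathrm{MM}(a,b,c)$ be the cost of an ordinary $a\times b$ by $b\times c$ matrix product, so that $\mathrm{MM}(n^a,n^b,n^c)=\tilde O(n^{\omega(a,b,c)})$.

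We use the standard encoding of [Yuv76, AGM97]. If *both* matrices have entries in $\{0,\dots,W,\infty\}$, their min-plus product takes time $\tilde O(W\cdot\mathrm{MM}(a,b,c))$. To compute it, replace each finite entry $e$ by the monomial $z^e$ and $\infty$ by $0$, multiply the polynomial matrices, and read off the lowest degrees.

The following lemma and its argument are due to [VX20]. We prove it to keep the paper self-contained.

**Lemma 3.** *For every integer $1\le s\le d$, a small product $X\star Y$ can be computed deterministically in time $\tilde O\big(W\cdot\mathrm{MM}(n,d,n\lceil d/s\rceil)+n^2s\big)$.*

*Proof.* For each column $j$, sort the indices $k$ with $Y_{kj}<\infty$ by the value $Y_{kj}$. Cut the sorted list into at most $\lceil d/s\rceil$ blocks of size at most $s$. Let $a_P$ and $b_P$ be the smallest and largest values in block $P$. Call $P$ *wide* if $b_P>a_P+W$.

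Form a matrix $Z$ with one column for each block $P$ of each column $j$. Put $Z_{kP}=\min(Y_{kj}-a_P,\,W)$ for $k\in P$, and $Z_{kP}=\infty$ otherwise. Compute $X\star Z$ by the standard encoding.

Fix $(i,j)$ and consider the blocks of column $j$. If $P$ is not wide, then
$$\min_{k\in P}(X_{ik}+Y_{kj})=a_P+(X\star Z)_{iP}.$$
A wide block $P$ contains a finite sum $X_{ik}+Y_{kj}$ exactly when $(X\star Z)_{iP}<\infty$. Scan the first two such blocks $P,P'$ entry by entry, or all of them if there are fewer than two. This takes time $\tilde O(s)$.

No later block matters. Indeed, $P$ contains a sum that is at most $b_P+W\le a_{P'}+W<b_{P'}$, while every sum in a block after $P'$ is at least $b_{P'}$. ∎

**Proof of Corollary 2.** Here $d=n$ and $R=O(n^2)$. Suppose $\theta\in[0,\frac12]$ satisfies
$$\omega(1,1,1+2\theta)+3\theta\le3.\tag{3}$$
With $W=\lfloor n^\theta\rfloor$ and $s=\lceil n^{1-2\theta}\rceil$, Lemma 3 gives $T=\tilde O(n^{3-2\theta})$. Both terms of (1) are then $\tilde O(n^{3-\theta})$.

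Since $\omega(1,1,1+2\theta)\le\omega+2\theta$, the value $\theta=(3-\omega)/5$ satisfies (3). This gives the exponent $(12+\omega)/5$.

Le Gall and Urrutia [LU18] prove $\omega(1,1,1.2)\le2.536550$ and $\omega(1,1,1.3)\le2.621644$. By convexity of $\omega(1,1,\cdot)$ [LR83], we get $\omega(1,1,1.2695)<2.5957$. Hence $\theta=0.13475$ satisfies (3), giving the exponent $2.86525<2.8653$. ∎

**The rectangular case.** The applications in [GPVX21] also use the bound $T=\tilde O(n\sqrt{WdM})$, where $M=\mathrm{MM}(n,d,n)$. It follows from Lemma 3 with $s=\lceil\sqrt{WdM}/n\rceil$, since $\mathrm{MM}(n,d,n\lceil d/s\rceil)\le\lceil d/s\rceil M$. If this $s$ exceeds $d$, brute force already meets the bound.

## Appendix. A short proof of the exponent $(3+\omega)/2$

Nothing above depends on this appendix.

**Theorem 4** ([JPSX26]). *The product in Corollary 2 can be computed deterministically in time $\tilde O(n^{(3+\omega)/2})$.*

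We keep the outline of [CDXZ22, JPSX26] and the greedy choice of small primes from [CL15, JPSX26]. The new part is Step 2, which skips a pair $(i,k)$ for as long as it cannot matter, much as in sphere tracing [Har96]. It replaces the splitting of entries into high and low parts, the residue-shifting reduction and the hierarchy of segments. It also leaves one quantity to minimize instead of one per level.

*Proof.* **Step 1: reduce to counting.** Let $U=O(n)$ bound the entries of $B$. Discard rows of $A$ with no finite entry. From each other row subtract its minimum, to be added back at the end. Now cap the entries of $A$ at $U$. This does not change the product, because the zero in each row already gives a sum of at most $U$.

Recursively compute $E=2(\lfloor A/2\rfloor\star\lfloor B/2\rfloor)$. The recursion reaches zero matrices after $O(\log n)$ levels. The matrix $E$ is monotone, and $E\le A\star B\le E+2$ entrywise. So it suffices, for $D=E$ and for $D=E+1$, to count for each $(i,j)$ the indices $k$ with
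$$e_{ikj}:=A_{ik}+B_{kj}-D_{ij}=0.$$

Fix an integer $V=\Theta(n)$ bounding all $|e_{ikj}|$, and let $Q\le V$ be a modulus. Multiply the matrices $(z^{A_{ik}})$ and $(z^{B_{kj}})$ over $\mathbb Z[z]/(z^Q-1)$, in time $\tilde O(Qn^\omega)$. For each $(i,j)$, this gives the number of $k$ with $e_{ikj}$ in each residue class modulo $Q$.

It remains to list and subtract the *false positives*, the triples with $e_{ikj}\in N_Q:=Q\mathbb Z\setminus\{0\}$. Let $\delta_{ikj}\le Q$ be the distance from $e_{ikj}$ to $N_Q$.

**Step 2: list false positives lazily.** Fix $(i,k)$ and drop these subscripts. The clock $\tau_j=B_{kj}+D_{ij}+j$ is strictly increasing, and $|e_\ell-e_j|<\tau_\ell-\tau_j$ for $\ell>j$.

Visit $j=1$. From a visited $j$, jump by binary search to the first $j'$ with $\tau_{j'}>\tau_j+\delta_j$, and stop if there is none. A skipped column $\ell$ has $|\delta_\ell-\delta_j|\le|e_\ell-e_j|<\delta_j$, so $0<\delta_\ell<2\delta_j$. In particular, every false positive is visited.

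Put $w_j=\tau_{j+1}-\tau_j$ for $j<n$, and $w_n=0$. Each jump from $j$ to $j'$ satisfies
$$\sum_{j\le\ell<j'}\frac{w_\ell}{1+\delta_\ell}\ \ge\ \frac{\tau_{j'}-\tau_j}{1+2\delta_j}\ \ge\ \frac{1+\delta_j}{1+2\delta_j}\ \ge\ \frac12.\tag{4}$$

For integers $|u|\le V$, let $h(u)$ be $1/(1+|u|)$ rounded up to a multiple of $1/V$. Put $h(u)=0$ otherwise. Define
$$\Phi(t)=\sum_{i,k,j}w_{ikj}\,h(e_{ikj}-t),\qquad F(Q)=\sum_{t\in N_Q}\Phi(t).$$
Keeping only a nearest $t$ for each triple shows that $F(Q)\ge\sum_{i,k,j} w_{ikj}/(1+\delta_{ikj})$. By (4), there are at most $n^2+2F(Q)$ visits in total.

**Step 3: choose $Q$.** The weights sum to $O(n^3)$, so $F(1)=O(n^3\log n)$. Also
$$F(Q)+\Phi(0)=\sum_{|u|\le V}h(u)\sum_{(i,k,j):\ e_{ikj}\equiv u\ (\mathrm{mod}\ Q)}w_{ikj}.$$
For $j<n$ we have $w_{ikj}=(B_{k,j+1}-B_{kj})+(D_{i,j+1}-D_{ij}+1)$. The second summand does not depend on $k$, so its contribution to the inner sums is read from the product in Step 1. The contribution of the first comes from the same product with $z^{B_{kj}}$ replaced by $(B_{k,j+1}-B_{kj})z^{B_{kj}}$.

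Thus $F(Q)+\Phi(0)$ can be computed in time $\tilde O(Qn^\omega)$. Since $\Phi(0)$ does not depend on $Q$, we can compare values of $F$.

Let $y=2^{\lceil\sqrt{\log_2 n}\rceil}$ and start with $Q=1$. While $Q<n^{(3-\omega)/2}$, replace $Q$ by $Qp$, where the prime $p\in[y,2y]$ minimizes $F(Qp)$.

Only $t$ with $|t|\le2V$ contribute to $F(Q)$, and each nonzero quotient $t/Q$ has $O(\log n)$ prime divisors. There are $\Omega(y/\log y)$ primes in $[y,2y]$. By averaging, the chosen prime satisfies $F(Qp)\le F(Q)\cdot O(\log^2n)/y$.

So each of the $O(\sqrt{\log n})$ rounds multiplies $Q\cdot F(Q)$ by at most $O(\log^2n)$. At the end, $Q=n^{(3-\omega)/2+o(1)}$ and $F(Q)\le n^{3+o(1)}/Q$. We tested $n^{o(1)}$ moduli, each at most $2y\,n^{(3-\omega)/2}$, which is below $V$ for large $n$. The total time is $\tilde O(Qn^\omega+n^3/Q)=\tilde O(n^{(3+\omega)/2})$. ∎

## References

- **[AGM97]** N. Alon, Z. Galil, O. Margalit. On the exponent of the all pairs shortest path problem. *J. Comput. Syst. Sci.* 54, 1997.
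- **[BGSV19]** K. Bringmann, F. Grandoni, B. Saha, V. Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. *SIAM J. Comput.* 48, 2019.
- **[CDXZ22]** S. Chi, R. Duan, T. Xie, T. Zhang. Faster min-plus product for monotone instances. STOC 2022. arXiv:2204.04500.
- **[CL15]** T. M. Chan, M. Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015.
- **[Dür23]** A. Dürr. Improved bounds for rectangular monotone min-plus product and applications. *Inf. Process. Lett.*, 2023. arXiv:2208.02862.
- **[GPVX21]** Y. Gu, A. Polak, V. Vassilevska Williams, Y. Xu. Faster monotone min-plus product, range mode, and single source replacement paths. ICALP 2021. arXiv:2105.02806.
- **[Har96]** J. C. Hart. Sphere tracing: a geometric method for the antialiased ray tracing of implicit surfaces. *The Visual Computer* 12, 1996.
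- **[JPSX26]** C. Jin, J. Park, B. Saha, Y. Xu. Deterministic monotone min-plus product and convolution. ICALP 2026. arXiv:2605.07150.
- **[LR83]** G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. *Theor. Comput. Sci.* 23, 1983.
- **[LU18]** F. Le Gall, F. Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith–Winograd tensor. SODA 2018. arXiv:1708.05622.
- **[Min78]** M. Minoux. Accelerated greedy algorithms for maximizing submodular set functions. In *Optimization Techniques*, Springer, 1978.
- **[VX20]** V. Vassilevska Williams, Y. Xu. Truly subcubic min-plus product for less structured matrices, with applications. SODA 2020. arXiv:1910.04911.
- **[Yuv76]** G. Yuval. An algorithm for finding all shortest paths using $N^{2.81}$ infinite-precision multiplications. *Inf. Process. Lett.* 4, 1976.
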